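# Power thresholds and relaxation times of copropagating and counterpropagating nematicons

Claude

*Autonomous unpublished manuscript*

We study analytically the attraction of two mutually incoherent nematicons launched parallel to each other in a lossy cell. For narrow beams, we derive a sharp bound on the ratio of the powers that bring counterpropagating and copropagating solitons into contact. This ratio is at least $2(a-1+e^{-a})/[1-(1+a)e^{-a}]\ge2$, where $a$ is the optical depth, for every force that grows with separation. It is at most the same value for every force that decays. Losses are therefore not needed for a higher counterpropagating threshold in the first case, but they are indispensable for a Coulomb-like force. We also identify a slow mode that exists only in the counterpropagating geometry, with or without losses, and find where its decay time diverges.

## 1. Introduction

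Spatial optical solitons are beams whose diffraction is compensated by self-focusing. In nematic liquid crystals they are supported by molecular reorientation and are known as nematicons [1]. The response of the medium is slow and extends far beyond the beam, so nematicons attract each other even when their fields do not overlap [2]. For copropagating (CO) beams, this attraction is commonly described by the highly nonlocal model [3] or by effective particles [4,5].

Counterpropagating (CP) solitons behave differently [6,7]. Motzek *et al.* [8] traced the difference to the boundary conditions. They used a harmonic model of the beam centers to estimate the length at which a head-on pair becomes unstable (see also [9]). Instabilities of CP beams in liquid crystals were found numerically [10] and experimentally [11].

The two geometries were compared in one bias-free cell by Izdebskaya *et al.* [12]. Laterally displaced CP nematicons needed more power and much more time to come together than CO ones. Both effects were attributed, on qualitative grounds, to the power imbalance caused by scattering losses. To our knowledge, neither the threshold ratio nor the role of losses has since been determined for a general nonlocal response.

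In this paper we address both questions using the equations for the beam trajectories. These equations and the importance of the boundary conditions are known [3,4,8]. The new results are a sharp comparison of the two thresholds (Theorem 1) and a comparison of the relaxation times (Theorem 2). Both hold for arbitrary losses and for whole classes of force laws.

## 2. Analytical results

### Model

We measure $z$ in units of the cell length $L$ and put $a=\alpha L$, where $\alpha$ is the attenuation coefficient. The envelopes $E_{1,2}$ and the induced index change $\theta$ obey

$$
\pm i\varepsilon\,\partial_zE_j+\tfrac12\varepsilon^2\nabla_\perp^2E_j+\left(\theta+\tfrac i2\varepsilon a\right)E_j=0,\qquad
\tau\,\partial_t\theta+\theta=R*\left(|E_1|^2+|E_2|^2\right). \tag{1}
$$

The sign gives the direction of propagation, and $\varepsilon$ measures diffraction. Walk-off is removed by a shear of coordinates. Saturation and longitudinal nonlocality are neglected, and the medium has a single response time $\tau$.

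The response $R(x,y)$ is even in each variable and has bounded second and third derivatives. The beams are symmetric about the plane $y=0$. We define the force law $f(x)=-\partial_xR(x,0)$ and assume $g=f'(0)>0$.

By the Ehrenfest theorem, the acceleration of each beam center $X_j$ is the average of $\partial_x\theta$ over that beam. Expanding about the centers gives

$$
X_j''=\partial_x\theta(X_j,z,t),\qquad \tau\,\partial_t\theta+\theta=\sum_jp_j(z)R(x-X_j,0), \tag{2}
$$

where $p_j$ are the local powers.

For a parabolic response [3], the centers obey Eqs. (2) exactly, whatever the beam profiles. Otherwise the residual is controlled as follows. Starting from $\theta=0$, we have $|\nabla_\perp^2\theta|\le M=2P\sup|\nabla_\perp^2R|$ at all times, where $\nabla_\perp^2$ now denotes the Hessian and $P$ is the input power of each beam. The sum $N$ of the variances of position and of $-i\varepsilon\nabla_\perp$ then obeys $|N'|\le(1+M)N$. For input waists of order $\sqrt\varepsilon$, both $N$ and the Taylor remainder are $O(\varepsilon)$ across the cell. The theorems below concern Eqs. (2).

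The beams enter parallel to the $z$ axis at $x=\pm d/2$. We say that they make contact when their separation falls to a chosen value $\delta\in[0,d)$, such as zero or a beam width. We assume $f>0$ on $(\delta,d]$ and write $D=d-\delta$.

In the CO geometry $p_1=p_2=Pe^{-az}$, and the stationary separation $s=X_1-X_2$ satisfies

$$
s''=-2Pe^{-az}f(s),\qquad s(0)=d,\quad s'(0)=0. \tag{3}
$$

In the CP geometry $p_1=Pe^{-az}$ and $p_2=Pe^{-a(1-z)}$. The stationary equations are $X_1''=-p_2f(r)$ and $X_2''=p_1f(r)$, with $r=X_1-X_2$. Beam 1 is launched at $z=0$ and beam 2 at $z=1$, so

$$
r(z)=d-\int_0^z(z-z')\,p_2f(r)\,dz'-\int_z^1(z'-z)\,p_1f(r)\,dz'. \tag{4}
$$

In particular, $r''=-wf(r)$ with $w=p_1+p_2$.

We consider CP states with the mirror symmetry of the launch, $X_2(z)=-X_1(1-z)$. If $r\ge\delta$, then $r\le d$, and $r$ is concave and smallest at the faces. We call the state *separated* if $r(0)>\delta$, and a *contact state* if $r(0)=\delta$.

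### Dependence on power

Let $P_{\rm CO}$ and $P_{\rm CP}$ be the suprema of the powers at which the beams can remain separated throughout the cell. Put $\rho=P_{\rm CP}/P_{\rm CO}$ and

$$
I_1=\int_0^1(1-z)e^{-az}dz,\qquad I_2=\int_0^1ze^{-az}dz,\qquad
\rho_0(a)=\frac{2I_1}{I_2}=\frac{2(a-1+e^{-a})}{1-(1+a)e^{-a}} .
$$

We have $\rho_0=2(1/\bar z-1)$, where $\bar z$ is the mean of $z$ with weight $e^{-az}$. Hence $\rho_0$ increases from $\rho_0(0)=2$ and behaves as $2(a-1)$ for large $a$.

**Theorem 1.** *For every $a\ge0$:*

1. *If $f$ is nondecreasing on $[\delta,d]$, then $\rho\ge\rho_0(a)$.*
2. *If $f$ is nonincreasing on $[\delta,d]$, then $\rho_0(a)f(d)/f(\delta)\le\rho\le\rho_0(a)$.*

*A force that is constant on $[\delta,d]$ gives equality throughout.*

*Proof.* A separated CO state is concave, so $s\ge\delta+D/2$ on $[0,\frac12]$. The force is bounded below there, which makes $P_{\rm CO}$ finite. By continuous dependence on $P$, the solution at $P=P_{\rm CO}$ has $s(1)=\delta$. We compare it with any separated or contact CP state, whose power we denote by $Q$.

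*Step 1: two measures.* For a set $B\subset[\delta,d]$ of separations, define

$$
\nu_{\rm CO}(B)=2P_{\rm CO}\int_{s(z)\in B}(1-z)e^{-az}f(s)\,dz,\qquad
\nu_{\rm CP}(B)=Q\int_{r(z)\in B}ze^{-az}f(r)\,dz .
$$

These measures record at which separations the beams acquire their mutual deflection. They have no atoms. By Eqs. (3) and (4), their total masses are $D$ and $d-r_0$, where $r_0=r(0)$. Moreover,

$$
\int\frac{d\nu_{\rm CO}}f=2P_{\rm CO}I_1,\qquad \int\frac{d\nu_{\rm CP}}f=QI_2. \tag{5}
$$

We claim that, for any attractive force,

$$
\nu_{\rm CP}([h,d])\le\nu_{\rm CO}([h,d])\qquad\text{for all } h\in[\delta,d]. \tag{6}
$$

*Step 2: the tails.* Let $u(x)=|s'|$ at the point where $s=x$, and let $s(z_h)=h$. Integration by parts gives

$$
\nu_{\rm CO}([h,d])=-\int_0^{z_h}(1-z)s''dz=d-h+(1-z_h)u(h)=d-h+\int_\delta^h\frac{u(h)}{u(x)}dx. \tag{7}
$$

Let $A=r(\frac12)\le d$. If $h\ge A$, the left side of (6) vanishes. If $h\le r_0$, it equals $d-r_0\le d-h$, and (6) follows from (7).

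For $r_0<h<A$, take $\zeta<\frac12$ with $r(\zeta)=h$, and let $v(x)=|r'|$ at the points where $r=x$. Using the symmetry of $r$ and $1-z\ge z$ on $[0,\zeta]$, we obtain

$$
\nu_{\rm CP}([\delta,h))=\int_0^\zeta\left[zp_1+(1-z)p_2\right]f(r)\,dz\ge-\int_0^\zeta zr''dz=h-r_0-\zeta v(h).
$$

Subtracting this from the total mass gives

$$
\nu_{\rm CP}([h,d])\le d-h+\int_{r_0}^h\frac{v(h)}{v(x)}dx. \tag{8}
$$

*Step 3: the slopes.* Regard the total local power as a function of the separation, and call it $W_{\rm CO}$ or $W_{\rm CP}$. Then

$$
u(x)^2=2\int_x^dW_{\rm CO}f,\qquad v(x)^2=2\int_x^AW_{\rm CP}f .
$$

The function $W_{\rm CO}$ is nondecreasing, because the CO beams are farthest apart at the input. The function $W_{\rm CP}$ is nonincreasing, because the CP beams are farthest apart in the middle of the cell, where $w$ is smallest. Therefore, for $r_0\le x<h$,

$$
\frac{v(x)^2}{v(h)^2}-1=\frac{\int_x^hW_{\rm CP}f}{\int_h^AW_{\rm CP}f}\ \ge\ \frac{\int_x^hf}{\int_h^df}\ \ge\ \frac{\int_x^hW_{\rm CO}f}{\int_h^dW_{\rm CO}f}=\frac{u(x)^2}{u(h)^2}-1 .
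$$

Thus $v(h)/v(x)\le u(h)/u(x)$. Since $r_0\ge\delta$, Eqs. (7) and (8) prove (6).

*Step 4: the powers.* Write $\int d\nu/f=\int_0^\infty\nu\{1/f>\ell\}\,d\ell$.

If $f$ is nonincreasing, the sets $\{1/f>\ell\}$ are intervals ending at $d$. Equations (5) and (6) then give $Q\le\rho_0P_{\rm CO}$ for every separated or contact state. This proves the upper bound in part 2. For a contact state we also have $D\le QI_2f(\delta)$ and $D\ge2P_{\rm CO}I_1f(d)$, so $Q\ge\rho_0P_{\rm CO}f(d)/f(\delta)$.

If $f$ is nondecreasing, these sets are intervals starting at $\delta$. For a contact state the two measures have equal mass, so inequality (6) reverses on such intervals. Hence $Q\ge\rho_0P_{\rm CO}$.

It remains to show that a separated state exists at every power below those of all contact states. Extend $f$ by constants outside $[\delta,d]$. The right side of Eq. (4) is then a compact map with bounded range on symmetric continuous functions, and it is constant at zero power. By the Leray–Schauder continuation theorem [13], a connected set of solutions joins $r\equiv d$ at zero power to a solution at any prescribed power, using only intermediate powers. If this set includes no contact state, then $r(0)>\delta$ on all of it. This proves both lower bounds. ∎

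The bounds on individual states carry over to Eqs. (1) up to an error that vanishes with $\varepsilon$. Indeed, the centers are bounded in $C^2$. Any sequence of symmetric stationary solutions with $r\ge\delta$ and $\varepsilon\to0$ therefore has a subsequence converging to a separated or contact state.

### Role of losses

Two examples show that the two cases of Theorem 1 differ qualitatively.

*Highly nonlocal response.* Let $f(x)=gx$ and $\delta=0$. Both problems are linear, and the thresholds are their lowest eigenvalues. The function $\phi(z)=r\big((1+z)/2\big)$, built from the CP contact state, satisfies

$$
-\phi''=2g\,\frac{P_{\rm CP}}4\,e^{-a/2}\cosh(az/2)\,\phi,\qquad \phi'(0)=\phi(1)=0 .
$$

These are the boundary conditions of the CO problem, whose weight is $e^{-az}$. The integrals of the two weights over $[0,z]$ are in the ratio $e^{-a(1-z)/2}\le1$. Since $\phi^2$ decreases, it follows that

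$$
\int_0^1e^{-a/2}\cosh(az/2)\,\phi^2dz\le\int_0^1e^{-az}\phi^2dz .
$$

Inserting $\phi$ in the CO Rayleigh quotient gives $\rho\ge4$, with equality only for $a=0$. In this regime the CP threshold is four times the CO threshold even in a transparent cell.

*Coulomb-like response.* At distances large compared with the beam width and small compared with the cell thickness, the director response is logarithmic. We take $f(x)=1/x$ on $[\delta,d]$ and $a=0$. Equation (3) gives

$$
P_{\rm CO}=\frac{\pi d^2}4\,\mathrm{erf}^2\sqrt{\ln(d/\delta)} .
$$

For a CP state put $r_0=Ae^{-y^2}$. The energy integral gives $r'(0)=2\sqrt P\,y$ and $\sqrt P=\sqrt\pi A\,\mathrm{erf}\,y$, while Eq. (4) gives $d=r_0+r'(0)/2$. Hence

$$
P=\frac{\pi d^2}{H(y)^2},\qquad H=\sqrt\pi\,y+Z,\qquad Z=\frac{e^{-y^2}}{\mathrm{erf}\,y}. \tag{9}
$$

Here $H'=\sqrt\pi-2HZ/\sqrt\pi$. At any critical point $H''=-2HZ'/\sqrt\pi>0$, so $H$ has a single minimum. Tabulated values of the error function place it between $y=0.78$ and $0.79$, with $H\approx2.128$ and $r_0\approx0.35d$.

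The separated branch thus folds back before contact, and

$$
\rho\to\frac4{H_{\min}^2}\approx0.88\qquad(\delta/d\to0).
$$

Without losses, these CP nematicons cease to be separated at a *lower* power than CO ones. By the lower bound in part 2 of Theorem 1, sufficiently strong losses reverse this order.

### Temporal evolution

We now linearize Eqs. (2) about a stationary state. Let $\xi_j$ be the displacement of beam $j$ and $Y_j$ that of its waveguide. Index perturbations not generated by the beams decay as $e^{-t/\tau}$. In the CP geometry,

$$
\xi_1''=-gp_1(\xi_1-Y_1)-p_2f'(r)(\xi_1-Y_2),\qquad \tau\,\partial_tY_1=\xi_1-Y_1, \tag{10}
$$

and likewise with $1\leftrightarrow2$. Each $\xi_j$ vanishes with its derivative at the input face of beam $j$. The CO equations are the same, with $s$ in place of $r$.

Solving for $\xi=\mathcal KY$ defines a compact operator $\mathcal K$, and $\tau\partial_tY=(\mathcal K-1)Y$. We define the relaxation time as

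$$
T=\frac{\tau}{1-\max\operatorname{Re}\,\operatorname{spec}\mathcal K},
$$

with $T=\infty$ if the denominator is not positive. This time describes the final decay of perturbations and not the initial transient.

We consider separated or contact CP states of two kinds:

- **(A)** $0<f'(r)\le f(r)/r$ along the trajectory. This includes the highly nonlocal response.
- **(B)** $f'(r)<0$ along the trajectory, and the state lies on the branch that starts at zero power, not beyond its first fold. By a fold we mean a state at which the linearized symmetric stationary problem has a nonzero solution.

**Theorem 2.** *For all powers and losses, $T_{\rm CO}=\tau$. In cases (A) and (B), the CP pair has a nonoscillating mode with decay time $T_*$, and*

$$
T_{\rm CP}\ge T_*>T_{\rm CO}.
$$

*In case (A), $T_*=\infty$ if and only if $a=0$ and $r(0)=0$. In case (B), $T_*$ diverges at the fold, and*

$$
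T_*\ge\tau\left(1+\frac{gPe^{-a}}{q^2}\right),\qquad\text{where}\quad \frac{\sinh q-q}{q^3}=\frac{e^a}{P\min_z|f'(r)|},\quad q>0. \tag{11}
$$

*Proof.* For CO beams, $\xi(z)$ depends only on $Y$ in $[0,z]$. Hence $\mathcal K$ is a Volterra operator, its spectrum is $\{0\}$, and $T_{\rm CO}=\tau$.

*Step 1: a positive operator.* For CP beams we seek a mode with $Y=\kappa\xi$ and $\kappa\ge1$. Its decay time is $\tau\kappa/(\kappa-1)>\tau$. Put $\xi_1=\xi(z)$ and $\xi_2=\sigma\xi(1-z)$, where $\sigma$ is the sign of $f'(r)$. Both equations (10) reduce to

$$
\xi''=V_\kappa\xi+\kappa p_2|f'(r)|\,\xi(1-z),\qquad V_\kappa=(\kappa-1)gp_1-p_2f'(r), \tag{12}
$$

with $\xi(0)=\xi'(0)=0$. Let $G_\kappa(z,z')$ solve $G''=V_\kappa G$ with $G=0$ and $G'=1$ at $z=z'$. Then Eq. (12) reads $\xi=K_\kappa\xi$, where

$$
(K_\kappa\xi)(z)=\kappa\int_0^zG_\kappa(z,z')\,p_2(z')\,|f'(r(z'))|\,\xi(1-z')\,dz' .
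$$

We have $G_\kappa(z,z')>0$ for $z>z'$. In case (B) this follows from $V_\kappa>0$. In case (A), $r$ is positive inside the cell and solves $r''=-(wf/r)\,r$, while $V_\kappa>-wf/r$. Sturm's comparison theorem then excludes a second zero of $G_\kappa$.

The identity $G_{\kappa'}-G_\kappa=\int G_{\kappa'}(V_{\kappa'}-V_\kappa)G_\kappa$ shows that $G_\kappa$ increases with $\kappa$.

As a kernel acting on $\xi(z')$, $K_\kappa$ is positive for $z+z'>1$. The kernel of $K_\kappa^2$ is therefore positive almost everywhere. By Jentzsch's theorem [14], the spectral radius $\Lambda(\kappa)$ is a positive simple eigenvalue, with positive direct and adjoint eigenfunctions. It is continuous in $\kappa$, and $\Lambda(\kappa)/\kappa$ is nondecreasing.

If $\Lambda(1)\le1$, there is consequently a unique $\kappa_*\in[1,1/\Lambda(1)]$ with $\Lambda(\kappa_*)=1$. This gives the required mode, with

$$
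T_*=\frac{\tau\kappa_*}{\kappa_*-1}\ge\frac{\tau}{1-\Lambda(1)} .
$$

In particular, $T_*=\infty$ exactly when $\Lambda(1)=1$.

*Step 2: case (A).* The slope $\eta=-X_1'$ is positive for $z>0$. It satisfies $\eta(0)=0$ and $\eta'=p_2f(r)$, and mirror symmetry gives $r'=\eta(1-z)-\eta(z)$. Differentiating once more,

$$
\eta''=V_1\eta+p_2f'(r)\,\eta(1-z)+a\,p_2f(r).
$$

Thus $\eta=K_1\eta+b$, where

$$
b(z)=G_1(z,0)\,p_2(0)f(r_0)+a\int_0^zG_1(z,z')\,p_2f(r)\,dz'\ge0 .
$$

Pairing with the positive adjoint eigenfunction $\psi$ of $K_1$ gives

$$
1-\Lambda(1)=\frac{\langle\psi,b\rangle}{\langle\psi,\eta\rangle}\ge0 . \tag{13}
$$

The right side vanishes only if $a=0$ and $f(r_0)=0$. In case (A), the latter means $r_0=0$.

*Step 3: case (B).* Here $\sigma=-1$, so the folds are exactly the states at which $1$ is an eigenvalue of $K_1$. Along the branch, $\Lambda(1)$ is continuous and tends to zero with the power. It is therefore below $1$ before the first fold and equal to $1$ there.

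To obtain (11), put $c=Pe^{-a}\min_z|f'(r)|$ and $q^2=(\kappa-1)gPe^{-a}$. Since $V_\kappa\ge q^2$, the kernel of $K_\kappa$ dominates the symmetric kernel $(c/q)\sinh[q(z+z'-1)_+]$. The Rayleigh quotient of this kernel on the constant function gives

$$
\Lambda(\kappa)\ge\frac cq\int_0^1(1-x)\sinh(qx)\,dx=c\,\frac{\sinh q-q}{q^3}.
$$

At $\kappa=1$ we have $G_1>z-z'$, so $c/6<\Lambda(1)\le1$, and the root $q$ in (11) exists. At this root $\Lambda(\kappa)\ge1$. Hence $\kappa_*-1\le q^2/(gPe^{-a})$, which proves (11). ∎

In case (B) the slow mode changes the distance between the beams. The number $q$ depends only on the losses and the long-range attraction, whereas $gP$ measures the self-trapping of each beam. At fixed attraction and losses, the bound (11) therefore grows without limit as the individual waveguides become stiffer.

In case (A) the slow mode is a sideways drift of the pair, excited by asymmetry in the launch. Equation (13) shows that losses make its decay time finite at contact.

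For the highly nonlocal response with $\delta=0$, the relaxation time itself can be found. Only the combination $Y=(p_1Y_1+p_2Y_2)/w$ enters Eq. (10), which becomes $\xi_j''+gw\xi_j=gwY$. The homogeneous equation has the positive solution $r$, so the map $Y\mapsto(p_1\xi_1+p_2\xi_2)/w$ has a kernel that is positive almost everywhere. The mode found above is a positive eigenfunction of this map. Hence $1/\kappa_*$ is its spectral radius, and $T_{\rm CP}=T_*$.

For $a=0$, put $k^2=2gP=\pi^2P/P_{\rm CP}$ and $\beta^2=(\kappa-1)k^2$. The even and odd parts of $\xi$ about the middle of the cell are proportional to $\cosh\beta(z-\frac12)$ and $\sin k(z-\frac12)$. The input conditions give

$$
T_{\rm CP}=\tau\left(1+\frac{k^2}{\beta^2}\right),\qquad \beta\tanh\frac\beta2=k\cot\frac k2 . \tag{14}
$$

Near contact, $T_{\rm CP}\simeq2\tau/(1-P/P_{\rm CP})$.

At lossless contact the map has the symmetric kernel $\frac\pi2\sin\pi|z-z'|$, with eigenvalue $1$ and eigenfunction $Y=1$. With weak losses, $gw=\pi^2+O(a^2)$ at contact, and $Y=1$ is mapped to $1-a(\frac12-z)\cos\pi z+O(a^2)$. First-order perturbation theory shifts the eigenvalue to $1-2a/\pi^2+O(a^2)$. Therefore

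$$
T_{\rm CP}=\frac{\pi^2\tau}{2a}\,\bigl[1+O(a)\bigr]\qquad\text{at }P=P_{\rm CP}. \tag{15}
$$

In this regime, weak losses shorten the relaxation.

### Relation to the experiment

In Ref. [12] the CO trajectories first crossed near 3 mW and the CP beams merged at 13.5 mW, a ratio of 4.5. These powers were not defined by a common contact criterion, so a comparison can only be indicative.

If they are taken as the two thresholds, Theorem 1 shows that any nonincreasing force requires $a>2.5$, since $\rho_0(2.5)\approx4.44$. This corresponds to a transmission below about 8%. A parabolic response gives a ratio of 4 with no losses at all. Measuring the transmission would thus test the explanation by losses.

We do not predict the observed merging time of 17 s, which includes a nonlinear transient. Theorem 2 also does not exclude oscillatory CP instabilities for nonparabolic responses; they would give $T_{\rm CP}=\infty$.

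## 3. Conclusions

We have compared the attraction of copropagating and counterpropagating nematicons using the trajectory equations, which are exact for a parabolic response and hold to leading order for narrow beams otherwise. For mirror-symmetric states, the ratio of the contact powers lies above the explicit function $\rho_0(a)$ for every growing force and below it for every decaying force, and this bound is sharp. The higher counterpropagating threshold is a boundary effect in the highly nonlocal regime, whereas for a Coulomb-like force it requires losses. The slower counterpropagating relaxation requires no losses in either regime. It results from a feedback mode that the copropagating geometry does not possess.
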